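\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\ep{\varepsilon}
\def\R{\mathbb R}
\def\S{\mathbb S}
\def\pa{\partial}
\def\D{\mathcal D}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{A short proof of the high energy asymptotics for the Newton equation in a long range potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jollivet obtained the high energy asymptotics and the Born approximation of the scattering data for the Newton equation in $\R^n$, $n\ge2$, with a $C^2$ potential whose tail is of order $|x|^{-\alpha}$, $0<\alpha\le1$. We give a short and self-contained proof of his theorem, including its explicit constants. The proof applies to a larger range of speeds and gains one power of the speed in both remainders.
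\end{abstract}

\section{Introduction}
We study the scattering of a classical particle governed by the Newton equation
\begin{equation}
\ddot u(t)=F(u(t)),\qquad u(t)\in\R^n,\quad n\ge2.\label{newton}
\end{equation}
The force $F=F^l+F^s$ has a long range part $F^l=-\nabla V^l$ and a short range part $F^s=-\nabla V^s$. The potentials belong to $C^2(\R^n,\R)$ and, for some $\alpha\in(0,1]$ and positive constants $\beta^l_m$, $\beta^s_m$, they obey
\begin{align}
|\pa^jV^l(p)|&\le\beta^l_{|j|}(1+|p|)^{-\alpha-|j|},\label{long}\\
|\pa^jV^s(p)|&\le\beta^s_{|j|+1}(1+|p|)^{-\alpha-1-|j|},\label{short}
\end{align}
for all $p\in\R^n$ and all multiindices $j$ with $|j|\le2$. We put
\[
\beta:=\max(\beta_1^l,\beta_2^l,\beta_2^s,\beta_3^s),\qquad
\mu:=\big(2^5n\max(\beta_1^l,\beta_2^l)/\alpha\big)^{1/2}.
\]
Solutions of \eqref{newton} conserve the energy $\frac12|\dot u|^2+V^l(u)+V^s(u)$.

Let us recall the scattering data of \cite{Jo1}. For $|v|\ge\mu$, the free solution $z_\pm(v,\cdot)$ is the unique solution on $\R$ of
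\begin{equation}
\ddot z=F^l(z),\qquad \lim_{t\to\pm\infty}\dot z(t)=v,\qquad
|z(t)-tv|\le\frac{2^{5/2}n^{1/2}\beta_1^l}{\alpha|v|}\,|t|\label{free}
\end{equation}
(see Lemma \ref{lem_free}). In particular $z_\pm(v,0)=0$. Let $|v|\ge\mu$ and $x\in\R^n$. The pair $(v,x)$ lies in the domain $\D(S)$ of the scattering map $S$ when \eqref{newton} has exactly one solution of the form
\begin{equation}
u(t)=z_-(v,t)+x+y_-(t),\qquad \lim_{t\to-\infty}(|y_-|+|\dot y_-|)=0,\label{in}
\end{equation}
and this solution can also be written as
\begin{equation}
u(t)=z_+(a,t)+b+y_+(t),\qquad \lim_{t\to+\infty}(|y_+|+|\dot y_+|)=0.\label{out}
\end{equation}
The vectors $a=a(v,x)$ and $b=b(v,x)$ are then determined by $u$, and one sets $S(v,x)=(a,b)$, $a_{sc}=a-v$, $b_{sc}=b-x$. One also sets
\begin{align}
W(v,x):={}&\int_{-\infty}^0\int_{-\infty}^\sigma\big(F^l(z_-(v,\tau)+x)-F^l(z_-(v,\tau))\big)\,d\tau\,d\sigma\nonumber\\
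&-\int_0^{+\infty}\int_\sigma^{+\infty}\big(F^l(z_+(a,\tau)+x)-F^l(z_+(a,\tau))\big)\,d\tau\,d\sigma.\label{W}
\end{align}
The inverse problem is to recover $F^s$ from $S$ and $F^l$.

Let $T\S^{n-1}$ be the set of $(\theta,x)\in\S^{n-1}\times\R^n$ with $\theta\cdot x=0$, and let $Pf(\theta,x)=\int_\R f(t\theta+x)\,dt$ be the X-ray transform. For $(s\theta,x)\in\D(S)$ the remainders of the Born approximation are
\begin{align*}
R_a:={}&a_{sc}(s\theta,x)-\int_{-\infty}^{+\infty}F(\tau s\theta+x)\,d\tau,\\
R_b:={}&b_{sc}(s\theta,x)-W(s\theta,x)-\int_{-\infty}^0\int_{-\infty}^\sigma F^s(\tau s\theta+x)\,d\tau\,d\sigma\\
&+\int_0^{+\infty}\int_\sigma^{+\infty}F^s(\tau s\theta+x)\,d\tau\,d\sigma.
\end{align*}
For $r\in(0,1)$, let $s_0=s_0(|x|,r,\beta,\alpha)$ be the value of $s>2^{3/2}r$ at which
\begin{equation}
\frac{4\beta n(|x|+1)}{\alpha rc\,(1-r)^{\alpha+2}}\Big(1+\frac1c\Big)^2,\qquad c:=2^{-3/2}s-r,\label{s0}
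\end{equation}
equals $1$. This expression decreases strictly from $+\infty$ to $0$ as $s$ increases. Our aim is to prove the main theorem of \cite{Jo1}.

\begin{theorem}[{\cite[Theorem 1.1]{Jo1}}]\label{thm}
Assume \eqref{long} and \eqref{short}, and let $(\theta,x)\in T\S^{n-1}$. Then
\begin{align}
\lim_{s\to+\infty}s\,a_{sc}(s\theta,x)&=PF^l(\theta,x)+PF^s(\theta,x),\label{t1}\\
\lim_{s\to+\infty}s^2\,\theta\cdot\big(b_{sc}(s\theta,x)-W(s\theta,x)\big)&=-PV^s(\theta,x).\label{t2}
\end{align}
Moreover, if $r\in(0,1)$ and $s>s_0(|x|,r,\beta,\alpha)$, then $(s\theta,x)\in\D(S)$ and, with $c=2^{-3/2}s-r$,
\begin{align}
|R_a|&\le\frac{4n^2(3|x|+5)\beta^2(1+1/c)^2}{\alpha^2(1-r)^{2\alpha+3}\,c^2},\label{t3}\\
|R_b|&\le\frac{4n^2(3|x|+5)\beta^2(1+1/c)^2}{\alpha^2(1-r)^{2\alpha+2}\,c^3}.\label{t4}
\end{align}
\end{theorem}

Since $W$ is computable from $S$ and $F^l$, and since $P$ is invertible \cite{Na}, either of \eqref{t1} and \eqref{t2} solves the inverse problem. We deduce Theorem \ref{thm} from a sharper statement in which $r$ does not appear.

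\begin{theorem}\label{sharp}
Assume \eqref{long} and \eqref{short}. Let $(\theta,x)\in T\S^{n-1}$ and let $s>0$ satisfy $s^2\ge2^7n\beta(1+|x|)/\alpha$. Then $(s\theta,x)\in\D(S)$ and
\begin{equation}
\max\big(s^3|R_a|,\;s^4|R_b|\big)\le 96\,n^2\beta^2(1+|x|)/\alpha^2.\label{t5}
\end{equation}
\end{theorem}

In the short range case, formulas \eqref{t1} and \eqref{t2} are due to Novikov \cite{No}. Jollivet extended Novikov's method to long range potentials in \cite{Jo1} and to the relativistic equation in \cite{Jo2}. For the direct problem see \cite{Si,He,DG}. We use no result from these works, but we borrow several ideas. The proof of Lemma \ref{lem_free} is that of \cite[Lemma 2.1]{Jo1} in the case we need. The operator $A$ in the proof of Lemma \ref{lem_in} and, up to equivalence, the norm used there come from \cite{Jo1}, which adapts \cite{No}. That two orbits with the same nonzero asymptotic velocity stay a bounded distance apart goes back to Herbst \cite[Lemma II.2]{He}. The idea of treating such orbits both in a bounded and in a linearly weighted norm is found in \cite[Chapter 1]{DG}. The rescaling of time below is classical mechanical similarity.

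The proof is shorter than that of \cite{Jo1} for three reasons.
\begin{itemize}
\item After rescaling to unit speed, all orbits lie in one family of convex slabs, on which a single function $q(t)$ controls the forces. Every estimate then reduces to the one integral $\int(1+|t|)q(t)\,dt$.
\item In \cite{Jo1} the distance to the outgoing free solution is first shown to be bounded, by an induction of about $1/\alpha$ steps, and is then estimated through coupled inequalities. Here the inequality $\min(t,\tau)(1+\eta\tau)\le\tau(1+\eta t)$ does both at once.
\item We join the two free solutions at $t=0$. Then $b_{sc}$, $W$ and the Born term are all first moments over $\R$, and they can be subtracted directly.
\end{itemize}

Section \ref{sec2} contains the rescaling, the statements of three lemmas on the orbits, and the proofs of the two theorems. The lemmas are proved in Section \ref{sec3}.

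\section{Scattering solutions}\label{sec2}

\subsection{Reduction to unit speed}\label{scaling}
Replacing each orbit $u(t)$ by $u(t/s)$ replaces $F^l,F^s$ by $s^{-2}F^l,s^{-2}F^s$. It divides the constants in \eqref{long}, \eqref{short} by $s^2$, divides $\mu$ and all velocities by $s$, and preserves \eqref{free}--\eqref{out}. The data at $(s\theta,x)$ thus become data at $(\theta,x)$, with $R_a$ divided by $s$ and $R_b$ unchanged. So it suffices to prove Theorem \ref{sharp} for $s=1$.

Fix $(\theta,x)\in T\S^{n-1}$ and write $\br t=1+|t|$, $t_+=\max(t,0)$,
\[
q(t):=2n\beta\br t^{-\alpha-2},\qquad
\delta:=\int_\R\br t\,q(t)\,dt=\frac{4n\beta}{\alpha},\qquad
\ep:=\delta(1+|x|).
\]
For $s=1$, the hypothesis of Theorem \ref{sharp} is $\ep\le1/32$, and \eqref{t5} says that $|R_a|$ and $|R_b|$ are at most $6\delta\ep$.

For $t\in\R$ consider the slab
\[
K_t:=\{p\in\R^n\ :\ |\theta\cdot p-t|\le\br t/8\}.
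\]
It is convex, contains $t\theta$, and is invariant under translation by $x$. On it $1+|p|\ge\frac78\br t$. Since $(8/7)^{\alpha+3}\le(8/7)^4<2$, conditions \eqref{long}, \eqref{short} and the mean value inequality give, for $p,p'\in K_t$,
\begin{gather}
|F^l(p)|\le2n^{1/2}\beta_1^l\br t^{-\alpha-1}\le\br tq(t),\qquad |F^s(p)|\le q(t),\label{size}\\
|F^l(p)-F^l(p')|\le q(t)|p-p'|,\qquad |F^s(p)-F^s(p')|\le\frac{q(t)}{\br t}|p-p'|.\label{lip}
\end{gather}
Consequently
\begin{equation}
|F(p)-F(p')|\le2q(t)|p-p'|,\qquad |F(p)-F^l(p')|\le q(t)(1+|p-p'|).\label{mix}
\end{equation}

\subsection{Estimates on the orbits}
The first lemma justifies the definition of $z_\pm$.

\begin{lemma}\label{lem_free}
For $|v|\ge\mu$ and for each sign, problem \eqref{free} has exactly one solution.
\end{lemma}

In the next two lemmas we assume $\ep\le1/32$. Then $\mu^2\le8\delta<1$, so $z_\pm(w,\cdot)$ is defined for every unit vector $w$. As $2^{5/2}n^{1/2}\le4n$, the bound in \eqref{free} gives
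\begin{equation}
|z_\pm(w,t)-tw|\le\delta|t|.\label{zline}
\end{equation}

\begin{lemma}\label{lem_in}
Equation \eqref{newton} has exactly one solution $u$ of the form \eqref{in} with $v=\theta$. For all $t\in\R$ it satisfies $u(t)\in K_t$ and
\begin{equation}
|y_-(t)|\le2\ep(1+t_+),\qquad |u(t)-t\theta-x|\le3\ep\br t.\label{uline}
\end{equation}
\end{lemma}

\begin{lemma}\label{lem_out}
The solution $u$ of Lemma \ref{lem_in} has the form \eqref{out}, with $|a|=1$. Put $z(t)=z_-(\theta,t)$ for $t\le0$ and $z(t)=z_+(a,t)$ for $t\ge0$. Then for all $t\in\R$ we have $z(t)\in K_t$ and
\begin{equation}
|u(t)-z(t)-x|\le3\ep,\label{uz}
\end{equation}
and the scattering data are given by the absolutely convergent integrals
\begin{equation}
a-\theta=\int_\R F(u(t))\,dt,\qquad b-x=-\int_\R t\,\big(F(u(t))-F^l(z(t))\big)\,dt.\label{ab}
\end{equation}
\end{lemma}

\subsection{Proof of Theorem \ref{sharp}}
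Let $s=1$ and $\ep\le1/32$. By Lemmas \ref{lem_in} and \ref{lem_out}, $(\theta,x)\in\D(S)$. By \eqref{ab}, \eqref{mix} and \eqref{uline},
\[
|R_a|\le\int_\R|F(u(t))-F(t\theta+x)|\,dt\le\int_\R2q(t)\cdot3\ep\br t\,dt=6\delta\ep.
\]
If $\br tg(t)$ is integrable, Fubini's theorem gives
\begin{equation}
\int_{-\infty}^0\int_{-\infty}^\sigma g(\tau)\,d\tau\,d\sigma-\int_0^{+\infty}\int_\sigma^{+\infty}g(\tau)\,d\tau\,d\sigma=-\int_\R t\,g(t)\,dt.\label{fub}
\end{equation}
By \eqref{size} and \eqref{lip} this applies to $F^s(t\theta+x)$, and also to $F^l(z+x)-F^l(z)$, for which the left side is $W(\theta,x)$. Subtracting these two moments from the formula \eqref{ab} for $b-x$, we get
\[
R_b=-\int_\R t\,\big(F^l(u(t))-F^l(z(t)+x)\big)\,dt-\int_\R t\,\big(F^s(u(t))-F^s(t\theta+x)\big)\,dt.
\]
By \eqref{lip}, \eqref{uz} and \eqref{uline}, each integrand has norm at most $3\ep|t|q(t)$. Hence $|R_b|\le6\delta\ep$.\hfill$\Box$

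\subsection{Proof of Theorem \ref{thm}}
Let $s>s_0$, so that $c>0$ and the expression \eqref{s0} is less than $1$. We use only that $r$ and $1-r$ are less than $1$, that $(1+1/c)^2\ge4/c$, and that $c<2^{-3/2}s$. These facts first give
\[
1>\frac{16n\beta(1+|x|)}{\alpha c^2}>\frac{2^7n\beta(1+|x|)}{\alpha s^2},
\]
so Theorem \ref{sharp} applies. They also show that the right sides of \eqref{t3} and \eqref{t4} are at least $48n^2\beta^2(1+|x|)\alpha^{-2}c^{-k}$, with $k=3$ and $k=4$ respectively. Since $c^{-k}\ge2s^{-k}$, both estimates follow from \eqref{t5}.

Next, the substitution $t=\tau s$ and \eqref{fub} turn \eqref{t5} into
\begin{align*}
s\,a_{sc}(s\theta,x)&=PF(\theta,x)+O(s^{-2}),\\
s^2\big(b_{sc}(s\theta,x)-W(s\theta,x)\big)&=-\int_\R t\,F^s(t\theta+x)\,dt+O(s^{-2}).
\end{align*}
The first line gives \eqref{t1}. The second gives \eqref{t2}, because $tV^s(t\theta+x)\to0$ as $|t|\to\infty$ and therefore
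\[
-\int_\R t\,\theta\cdot F^s(t\theta+x)\,dt=\int_\R t\,\frac{d}{dt}V^s(t\theta+x)\,dt=-PV^s(\theta,x).
\]
This completes the proof.\hfill$\Box$

\section{Proof of Lemmas \ref{lem_free}, \ref{lem_in} and \ref{lem_out}}\label{sec3}

\begin{proof}[Proof of Lemma \ref{lem_free}]
Time reversal gives $z_+(v,t)=z_-(-v,-t)$, so we treat $z_-$. By rescaling we may assume that $v=\theta$ is a unit vector and $\mu\le1$. As $F^s$ plays no role, we may take $V^s=0$ and $\beta=\max(\beta_1^l,\beta_2^l)$. Then
\[
C:=2^{5/2}n^{1/2}\beta_1^l/\alpha\le\delta=\mu^2/8\le1/8.
\]
The continuous functions $f:\R\to\R^n$ with $|f(t)|\le C|t|$ form a complete metric space for the norm $\sup_{t\ne0}|f(t)|/|t|$. For such $f$ we have $t\theta+f(t)\in K_t$, and $t\theta+f(t)$ solves \eqref{free} if and only if $f$ is a fixed point of
\[
Gf(t):=\int_0^t\int_{-\infty}^\sigma F^l(\tau\theta+f(\tau))\,d\tau\,d\sigma.
\]
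By \eqref{size}, $|Gf(t)|\le4n^{1/2}\beta_1^l|t|/\alpha\le C|t|$. By \eqref{lip}, $G$ has Lipschitz constant at most $\int_\R|\tau|q(\tau)\,d\tau\le\delta<1$. Hence $G$ has exactly one fixed point.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_in}]
Write $z_-=z_-(\theta,\cdot)$ and $\|f\|=\sup_{t\in\R}|f(t)|/(1+t_+)$. Let $M$ be the complete metric space of continuous $f:\R\to\R^n$ with $\|f\|\le2\ep$. For $f\in M$, \eqref{zline} gives
\begin{equation}
|z_-(t)+f(t)-t\theta|\le3\ep\br t\le\br t/8,\label{ball}
\end{equation}
so $z_-(t)$ and $z_-(t)+x+f(t)$ lie in $K_t$. Define
\[
Af(t):=\int_{-\infty}^t(t-\tau)\big[F(z_-(\tau)+x+f(\tau))-F^l(z_-(\tau))\big]\,d\tau.
\]
By \eqref{mix}, the bracket has norm at most $q(\tau)(1+\tau_+)(1+|x|+\|f\|)$. For $\tau\le t$ we have $(t-\tau)(1+\tau_+)\le(1+t_+)\br\tau$. This inequality and \eqref{mix} give, for $f,f_1,f_2\in M$,
\[
\|Af\|\le\delta(1+|x|+2\ep)\le2\ep,\qquad \|Af_1-Af_2\|\le2\delta\|f_1-f_2\|.
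\]
So $A$ has a fixed point $y_-\in M$, and $u=z_-+x+y_-$ solves \eqref{newton}. Since $\br\tau q(\tau)$ is integrable, $y_-$ and $\dot y_-$ tend to $0$ at $-\infty$. The remaining assertions about $u$ follow from $\|y_-\|\le2\ep$ and \eqref{ball}.

Let $\tilde u$ be another solution of the form \eqref{in}, and put $h=u-\tilde u$. Then $h$ and $\dot h$ tend to $0$ at $-\infty$. Thus there is $T<0$ such that, on $(-\infty,T]$, $h$ is bounded and $\tilde u(t)\in K_t$. For $t\le T$, integrating twice and using \eqref{mix},
\[
|h(t)|\le\int_{-\infty}^t(t-\tau)\,2q(\tau)|h(\tau)|\,d\tau\le\delta\sup_{(-\infty,T]}|h|.
\]
Hence $h=0$ on $(-\infty,T]$, and then on $\R$ because $F$ is $C^1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_out}]
By \eqref{size}, $|F(u(t))|\le2\br tq(t)$. So $\dot u(t)$ tends to $a:=\theta+\int_\R F(u)$ as $t\to+\infty$, and $|a-\theta|\le2\delta$. Since $u(t)\in K_t$, we have $|u(t)|\to\infty$ as $t\to\pm\infty$, and conservation of energy gives $|a|=1$. Thus $z$ is defined, and \eqref{zline} gives $|z(t)-t\theta|\le3\delta|t|$. In particular $z(t)\in K_t$.

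Put $y=u-z-x$ and $g=F(u)-F^l(z)$. By \eqref{size}, $g$ is integrable, and by \eqref{mix},
\begin{equation}
|g|\le q\,(1+|x|+|y|).\label{g}
\end{equation}
On $(-\infty,0]$ we have $y=y_-=Ay_-$. So $|y|\le2\ep$ there, and $y(0)=-\int_{-\infty}^0\tau g(\tau)\,d\tau$. On $[0,+\infty)$ we have $\ddot y=g$ and $\dot y(t)\to0$ as $t\to+\infty$, whence
\begin{equation}
y(t)=y(0)-\int_0^{+\infty}\min(t,\tau)\,g(\tau)\,d\tau,\qquad t\ge0.\label{green}
\end{equation}
Let $\eta>0$. The number $N:=\sup_{t\ge0}|y(t)|/(1+\eta t)$ is finite because $\dot y$ is bounded on $[0,+\infty)$. By \eqref{g}, $|g(\tau)|\le q(\tau)(1+\eta\tau)(1+|x|+N)$ for $\tau\ge0$. We insert this in \eqref{green} and use
\[
\min(t,\tau)(1+\eta\tau)\le\tau(1+\eta t),\qquad \int_0^{+\infty}\tau q(\tau)\,d\tau\le\frac\delta2.
\]
The result is $N\le2\ep+\frac\delta2(1+|x|+N)$, that is, $N\le5\ep/(2-\delta)\le3\ep$. Letting $\eta\to0$ proves \eqref{uz}.

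Now \eqref{g} shows that $\tau g(\tau)$ is integrable on $\R$. By dominated convergence in \eqref{green}, $y(t)\to-\int_\R\tau g(\tau)\,d\tau$ as $t\to+\infty$. Together with $\dot y(t)\to0$, this proves \eqref{out} and \eqref{ab}.
\end{proof}

\end{document}
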